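\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\underline{Proof}: }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Sharp recovery of singularities from backscattering\\[2pt]
for Sobolev and nested conormal potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{footnotesize}
\noindent Abstract: Let $q\in H^\beta(\R^n)$, $n\ge3$, have compact support, and
suppose that $\kappa=\beta-\frac{n-4}{2}>0$. We show that the singularities of the
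backscattering determine the $H^s$ wave front set of $q$ for every
$s<\beta+\kappa$. We also show that the Born approximation agrees with $q$ modulo
$H^s$ for every $s<\beta+\min\{\kappa,\frac\kappa2+\frac14,1\}$. Neither exponent
can be increased for the Born approximation. This closes the gap between the positive
and negative results of Mero\~no. For potentials conormal to a nested pair
$S_2\subset S_1$, we recover the submanifolds and principal symbols at orders more
singular than those admitted by Greenleaf--Uhlmann and Eswarathasan.
\par\end{footnotesize}

\section{Introduction}

Let $q$ be a compactly supported potential on $\R^n$, probed by plane waves:
\begin{equation}
(\partial_t^2-\triangle+q)u=0,\qquad u=\delta(t-x\cdot\omega)\ \text{ for } t\ll0,
\quad \omega\in S^{n-1}.
\end{equation}
The far field of $u$ is recorded by the scattering kernel
$\alpha_q(s,\theta,\omega)$, whose restriction to $\mathbb B=\{\theta=-\omega\}$ is
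the \underline{backscattering}. The Fourier transform in $s$ of the backscattering at
frequency $k>0$ is a constant times $k^{\frac{n-1}{2}}A(-k\omega)$, where
\begin{equation}\label{amp}
A(p)=\langle qu_p,e^{-ip\cdot x}\rangle,\qquad u_p=e^{-ip\cdot x}-R(|p|)(qu_p),
\end{equation}
and $R(k)=(-\triangle-k^2-i0)^{-1}$. There is a similar formula for $k<0$, which we
will not need. Since only singularities matter here, for rough or complex $q$ we use
these formulas at large frequencies to define the backscattering modulo $C^\infty$.

The \underline{Born approximation} $q_B$ is given by
$\hat q_B(2p)=\psi(|p|)A(p)$. Here $\psi$ is smooth, vanishes on a large enough
interval $(-\infty,k_0]$, and equals $1$ near $+\infty$. In polar coordinates,
\[
q_B(x)=\int_{S^{n-1}}(\Psi\alpha_{q|\mathbb B})(2x\cdot\omega,\omega)\,d\omega,
\]
where $\Psi$ is the Fourier multiplier in $s$ with symbol
$c_n\psi(k)k^{\frac{n-1}2}$. As $\Psi$ is pseudolocal, the singularities of the
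backscattering determine $q_B$ modulo $C^\infty$.

\subsection{Statement of the problem and main results}

Eswarathasan \cite{Esw}, following Greenleaf and Uhlmann \cite{GU93}, studied how to
read the location and the leading part of the singularities of a nested conormal
potential from its backscattering. We ask the same question with no assumption on the
structure of the singularities. Put
\begin{equation}
\kappa=\beta-\frac{n-4}{2},\qquad
\gamma=\min\Big\{\kappa,\ \frac\kappa2+\frac14,\ 1\Big\}.
\end{equation}
Thus $\kappa$ is the distance from $\beta$ to the Sobolev exponent left invariant by
the scaling $q\mapsto\lambda^2q(\lambda x)$.

\begin{thm}\label{main}
Let $n\ge3$ and $\beta>\frac{n-4}{2}$. Let $q\in H^\beta(\R^n)$ be compactly
supported and possibly complex valued.
\begin{enumerate}
\item[(a)] $q_B-q\in H^s(\R^n)$ for all $s<\beta+\gamma$.
\item[(b)] If $q$ is in $H^r$ at $z\in T^*\R^n\backslash0$, then $q_B-q$ is in $H^s$
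at $z$ for all $s<\min\{r+\gamma,\beta+\kappa\}$. Moreover,
\[
WF^s(q_B)=WF^s(q)\qquad\text{for all } s<\beta+\kappa .
\]
\item[(c)] Both $\beta+\gamma$ and $\beta+\kappa$ are optimal. There is a real
compactly supported $q\in H^\beta$ with $q_B-q\notin H^s_{loc}$ for all
$s>\beta+\gamma$. There is also one with $WF^s(q_B)\not\subset WF(q)$ for all
$s>\beta+\kappa$.
\end{enumerate}
Part (a) and its optimality also hold for $n=2$ and $\beta\ge0$.
\end{thm}

We make no claim at the endpoints $s=\beta+\gamma$ and $s=\beta+\kappa$. When $n=3$
the theorem allows every $\beta>-\frac12$, so $q$ need not be a function.

Now let $S_2\subset S_1\subset\R^n$ be closed embedded submanifolds of codimensions
$d_1+d_2$ and $d_1$, and let $q\in I^{M_1,M_2}(S_1,S_2)$; see Section \ref{pre}. Set
$\Lambda_i=N^*S_i\backslash(N^*S_1\cap N^*S_2)$. The Sobolev regularity of $q$ on
$\Lambda_i$ is governed by
\[
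s_1=-M_1-\frac{d_1}{2},\qquad s_2=-M_1-M_2-\frac{d_1+d_2}{2},
\]
and we put $\kappa_i=s_i-\frac{n-4}{2}$.

\begin{thm}\label{conormal}
Let $n\ge3$, and let $q\in I^{M_1,M_2}(S_1,S_2)$ be compactly supported. Assume
$\kappa_1,\kappa_2>0$, that is,
\[
M_1<2-\frac{n+d_1}{2},\qquad M_1+M_2<2-\frac{n+d_1+d_2}{2}.
\]
Let $i$ be an index with $\kappa_i<2\min\{\kappa_1,\kappa_2\}$; there is always at
least one. Then $q_B-q$ is in $H^{s_i+\varepsilon}$ on $\Lambda_i$ for some
$\varepsilon>0$.

Among potentials with these orders and codimensions that have a homogeneous principal
symbol $\sigma_i(q)$ on $\Lambda_i$, the singularities of the backscattering
determine $\sigma_i(q)$ and its support. They therefore determine $S_i$ among those
potentials for which $\sigma_i(q)$ does not vanish identically over any nonempty open
subset of $S_i$.
\end{thm}

The hypotheses of \cite[Theorem 1]{Esw} include $M_1<1-d_1$ and
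$M_1+\frac{M_2}{2}<1-d_1-d_2$. Theorem \ref{conormal} goes beyond both. For a surface
containing a curve in $\R^3$, with $M_2=-\frac12$, it recovers both submanifolds and
both symbols for $M_1<0$, in place of $M_1<-\frac34$. For a curve with a marked point
in any dimension, it admits growth like $\mathrm{dist}(x,S_1)^{-a}$ for $a<\frac32$,
in place of $a<1$, and any order of growth less than $2$ at the point.

Theorem \ref{conormal} does not contain the whole range stated in \cite{Esw}. It
omits rough potentials on submanifolds of large dimension, and it omits the weaker
singularity when the two have very different strengths. In both situations double
scattering can dominate the data.

\begin{prop}\label{ghost}
The following hold for all but finitely many $t\in\R$.
\begin{enumerate}
\item[(a)] If $n\ge7$ and $q$ is the indicator function of the unit ball, then
$(tq)_B\notin L^2_{loc}$.
\item[(b)] Let $n=3$, $d_1=d_2=1$ and $M_1<0$. For a suitable pair $S_2\subset S_1$
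and a suitable real compactly supported $q\in I^{M_1}(S_1)$ vanishing near $S_2$,
the set $WF^{-2M_1}((tq)_B)$ meets $\Lambda_2$.
\end{enumerate}
\end{prop}

Both potentials satisfy the hypotheses of \cite[Theorem 1]{Esw} when $M_2$ is
sufficiently negative. So the leading singularities of the backscattering cannot be
identified with those of the first Born term throughout the range considered there.
Whether the submanifolds and symbols can always be determined in that range by other
means is not settled here. We also do not claim that Theorem \ref{conormal} is optimal
within the conormal class. In the setting of (b), its condition $\kappa_2<2\kappa_1$
reads $M_2>M_1-\frac12$, while the example shows that its first conclusion fails on
$\Lambda_2$ for $M_2\le M_1-1$.

\subsection{Previous results}

\noindent 1) \underline{Conormal potentials}: A single submanifold is treated in
\cite{GU93} and a nested pair in \cite{Esw}. Joshi \cite{Jos} recovers the total
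singularity at the boundary of a convex or normally accessible domain, when the smooth
background is fixed.

\noindent 2) \underline{Sobolev potentials}: After work of Ola, P\"aiv\"arinta and
Serov \cite{OPS} and of Ruiz and Vargas \cite{RV}, Reyes and Ruiz \cite{RR} proved
Theorem \ref{main}(a) with $\frac12$ in place of $\gamma$, for $n=2,3$ and
$\beta\ge0$. Mero\~no \cite{Mer1} obtained the gain $\min\{\kappa-\frac12,1\}$ in all
dimensions, for $\kappa>\frac12$ and $\beta\ge0$. Belti\c{t}\u{a} and Melin \cite{BM}
had obtained that gain for a modified transform in odd dimensions.

\noindent 3) \underline{Limits on the gain}: Radial examples in \cite{Mer1} show that
the quadratic term gains at most $\min\{\kappa,1\}$ derivatives. In \cite{Mer2}
Mero\~no asks for the best gain of $q_B-q$, and shows that $\min\{\kappa,1\}$ is
correct for the quadratic term of radial potentials. Theorem \ref{main} answers the
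question. For $\frac12<\kappa<\frac32$ the answer lies strictly between the two bounds
of \cite{Mer1}.

\noindent 4) \underline{Methods}: The truncation in time of Section \ref{par} and the
Cauchy--Schwarz argument behind (\ref{crude}) come from \cite{BM}. The use of
potentials with $\hat q\ge0$ and of the coupling constant in Lemma \ref{vander} come
from \cite{Mer1}. Norms weighted by the symbol of the operator were used in inverse
problems by Haberman and Tataru \cite{HT} and by Caro and Garc\'ia \cite{CG}. Our
transversality estimates are related to the convolution estimates of \cite{BH}, and
the splitting of frequencies in Proposition \ref{micro} is in the spirit of Bony
\cite{Bony}.

\subsection{Outline of the paper}

Section \ref{pre} fixes notation. Section \ref{geo} contains three geometric lemmas.
In Section \ref{mult} we estimate multiplication by $q$ in spaces whose weights may be
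centered at arbitrary points. This freedom is what later allows us to treat Born terms
of every order without loss. Section \ref{par} describes the parametrix, and Section
\ref{born} estimates the Born series. Theorems \ref{main} and \ref{conormal} are
proved in Section \ref{sol}, and Proposition \ref{ghost} in the appendix.

\section{Preliminaries}\label{pre}

\subsection{Notation}

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\jb\xi=(1+|\xi|^2)^{1/2}$ and
$\|f\|_{(s)}=\|\jb\xi^sf\|_{L^2}$. The area of the parallelogram spanned by $a$ and
$b$ is $|a\wedge b|$. The letter $N$ denotes a large frequency, and
\[
\Omega_N=\{p\in\R^n: N\le|p|\le4N\}.
\]
Constants implicit in $\lesssim$ and $\approx$ are independent of $N$ and of the
points involved, but may depend on the order $j$ of a Born term. We write
$F\lessapprox G$ if $F\le C_\varepsilon N^\varepsilon G$ for every $\varepsilon>0$.
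Unless stated otherwise, $n\ge3$ and $\kappa>0$. In particular $\beta>-\frac12$.

A distribution $v$ is \underline{in $H^s$ at $(x_0,\xi_0)$} if
$\jb\xi^s\widehat{\varphi v}$ is square integrable on a cone about $\xi_0$ for all
$\varphi\in C_0^\infty$ supported close enough to $x_0$. The set of points where this
fails is $WF^s(v)$.

\subsection{Nested conormals}

\begin{defn}
The space $I^{M_1,M_2}(S_1,S_2)$ of \underline{nested conormal distributions}
\cite{GU90,Esw} consists of the distributions that lie in $I^{M_1}(S_1)$ away from
$S_2$ and have the following form near $S_2$. In coordinates with $S_1=\{x'=0\}$ and
$S_2=\{x'=x''=0\}$,
\[
q(x)=\int e^{i(x'\cdot\theta'+x''\cdot\theta'')}a(x;\theta',\theta'')\,d\theta'd\theta'',
\qquad
|\partial_x^{\nu}\partial_{\theta'}^{\nu'}\partial_{\theta''}^{\nu''}a|
\lesssim\jb{\theta',\theta''}^{M_1-|\nu'|}\jb{\theta''}^{M_2-|\nu''|}.
\]
Here $I^M(S)$ denotes the conormal distributions with symbols of order $M$.
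\end{defn}

Microlocally on $\Lambda_1$ and $\Lambda_2$, such a $q$ is conormal with a symbol of
order $M_1$ and $M_1+M_2$ respectively. It has no wave front set outside
$N^*S_1\cup N^*S_2$. Hence $q$ is in $H^r$ on $\Lambda_i$ for $r<s_i$. If its symbol
there is a homogeneous function $\sigma_i(q)$ plus a symbol of lower order, then
\begin{equation}\label{wfsym}
WF^{s_i}(q)\cap\Lambda_i=\supp\sigma_i(q)\cap\Lambda_i .
\end{equation}
If $a$ has compact support in $x$, Peetre's inequality gives
$|\hat q(\xi)|\lesssim\jb{\xi',\xi''}^{M_1}\jb{\xi''}^{M_2}\jb{\xi'''}^{-L}$ for all
$L$, where $\xi'''$ denotes the remaining variables. So
$\int_{\Omega_N}|\hat q|^2\lessapprox N^{2M_1+d_1}(1+N^{2M_2+d_2})$, and
\begin{equation}\label{embed}
I^{M_1,M_2}(S_1,S_2)\subset H^\beta_{loc}\qquad\text{for }\beta<\min\{s_1,s_2\}.
\end{equation}

\section{Geometry of the characteristic sphere}\label{geo}

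For $N\le k\le4N$ and $a,b\in\R^n$ define
\[
w(a)=N+\big||a|^2-k^2\big|,\qquad d\mu(a)=\frac{da}{w(a)},\qquad
\rho(a,b)=1+\min\{|a-b|,|a+b|\}.
\]
The function $\rho$ satisfies the triangle inequality. Whenever a point
$p\in\Omega_N$ is present, we take $k=|p|$. Lemmas \ref{spheres} and \ref{planes}
hold for all $n\ge2$.

\subsection{Geometry determined by two spheres}

\begin{lem}\label{spheres}
Let $e,\zeta\in\R^n$ and $\varepsilon>0$, and let $B$ be a ball of radius $r\ge1$.
Then
\begin{equation}\label{ball}
\mu(B)\lessapprox\frac{r^{n-1}}{N},\qquad
\int_B\jb{a-e}^{2-n}d\mu(a)\lessapprox\frac rN ,
\end{equation}
and, with $b=a-\zeta$,
\begin{equation}\label{two}
\int_{\R^n}\frac{\rho(a,b)}{\jb{a-e}^{n-2}}\,\frac{da}{w(a)w(b)}
\lesssim(N+|\zeta|)^{-1+\varepsilon}.
\end{equation}
\end{lem}

\pf The sphere $|a|=t$ meets $B$ in area $O(\min\{r,t\}^{n-1})$, and
$\int_0^\infty(N+|t^2-k^2|)^{-1}dt\lesssim N^{-1}\log N$. This gives the first bound
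in (\ref{ball}). The second follows by decomposing the region $\jb{a-e}\le r$
dyadically.

For (\ref{two}), put $\ell=N+|a|+|b|$. We claim that
\begin{equation}\label{trans}
\ell\,\rho(a,b)\lesssim w(a)+w(b)+|a\wedge b| .
\end{equation}
If $|a|,|b|\le N/2$, this holds because $w(a)\approx N^2$. Otherwise
$\max_\pm|a\pm b|\approx\ell$. The claim then follows from $\ell\lesssim w(a)+w(b)$
and the identity
\[
|a-b|^2|a+b|^2=(|a|^2-|b|^2)^2+4|a\wedge b|^2 .
\]

Consider the region where $\ell\approx\ell_0$ and $\jb{a-e}\approx r$, with $\ell_0$
and $r$ dyadic. Since $\min\{r,t\}^{n-1}\le r^{n-2}t$, the integrals of $1/w(a)$ and
$1/w(b)$ over it are $O(r^{n-2}\log\ell_0)$. The map $a\mapsto(|a|^2,|b|^2)$ has
Jacobian $4|a\wedge b|$, and its regular fibers are spheres of dimension $n-2$. By the
coarea formula, the integral of $|a\wedge b|/(w(a)w(b))$ over the region is
$O(r^{n-2}\log^2\ell_0)$. By (\ref{trans}), the region contributes
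$O(\ell_0^{-1}\log^2\ell_0)$ to (\ref{two}). For each $\ell_0$ only $O(\log\ell_0)$
values of $r$ occur, and we sum over $\ell_0\gtrsim N+|\zeta|$. \done

\subsection{Geometry determined by two hyperplanes}

For a function $H\ge0$ on $\Omega_N$, set
\[
[H]=\sup_\Pi\int_{\Pi\cap\Omega_N}H,
\]
where $\Pi$ runs over the affine planes of codimension two. For $n=2$ this is
$\sup H$.

\begin{lem}\label{planes}
For all $\xi,\eta\in\R^n$,
\[
\int_{\Omega_N}\frac{H(p)\,dp}{w(p-\xi)w(p-\eta)}
\lessapprox\frac{N\,[H]}{\jb\xi\jb\eta\jb{\xi-\eta}} .
\]
\end{lem}

\pf Write $w_\xi=w(p-\xi)=N+|\tau_\xi|$, where $\tau_\xi=|\xi|^2-2p\cdot\xi$. Both
$w_\xi$ and $w_\eta$ depend only on the projection of $p$ to a two-plane containing
$\xi$ and $\eta$. Integrating first in the orthogonal directions reduces the lemma to
the case where $H=1$ and $p$ runs over the disc $D=\{|p|\le4N\}\subset\mathbb C$. In
complex notation,
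\[
\eta\tau_\xi-\xi\tau_\eta=\xi\eta(\bar\xi-\bar\eta)-p(\eta\bar\xi-\xi\bar\eta).
\]
When $|\xi|,|\eta|,|\xi-\eta|\ge1$, this gives
\begin{equation}\label{alg}
\jb\xi\jb\eta\jb{\xi-\eta}\lesssim\jb\eta w_\xi+\jb\xi w_\eta+N|\xi\wedge\eta| .
\end{equation}
If one of the three lengths is less than $1$ and, say, $|\xi|\ge|\eta|$, then the left
side is $\lesssim\jb\xi^2\lesssim w_\xi+N\jb\xi$. So (\ref{alg}) always holds.

On $D$ we have $|\tau_\xi-|\xi|^2|\le8N|\xi|$. The integral of $(N+|\tau|)^{-1}$ over
this interval is $O(\log N)$, as one sees by separating $|\xi|\le16N$ from
$|\xi|>16N$. Using $\tau_\xi$ and $\tau_\eta$ as coordinates, we get
\[
\int_D\frac{\jb\xi}{w_\xi}\,dp+\int_D\frac{\jb\eta}{w_\eta}\,dp\lesssim N\log N,
\qquad\int_D\frac{|\xi\wedge\eta|}{w_\xi w_\eta}\,dp\lesssim\log^2N .
\]
Now divide (\ref{alg}) by $w_\xi w_\eta$ and integrate. \done

\subsection{Geometry determined by a large change of frequency}

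The main estimate will use the weight
\begin{equation}\label{Wp}
W_p(a,b)=\rho(a,p)^{3-n}\rho(b,p)^{3-n}\rho(a,b)^{-1}.
\end{equation}

\begin{lem}\label{large}
Fix $c,\varepsilon>0$. For $|\zeta|\ge cN$, the function
\[
J_\zeta(p)=\int W_p(a,b)\,\frac{da}{w(a)w(b)},\qquad b=a-\zeta,
\]
satisfies $[J_\zeta]\lesssim|\zeta|^{-1+\varepsilon}$.
\end{lem}

\pf Write $a=y+\zeta/2$ and $b=y-\zeta/2$. Where $|y|\ge C|\zeta|$ with $C$ large, the
integrand is $O(|\zeta|^{-1}|y|^{2-2n})$. This region contributes $O(|\zeta|^{1-n})$
to $J_\zeta$, and hence $O(|\zeta|^{-1})$ to $[J_\zeta]$. In the remaining region
$\rho(a,b)\approx\jb y$, so it is enough to bound
\[
J'(p)=\int\rho(a,p)^{3-n}\rho(b,p)^{3-n}\jb y^{-2}\,d\nu,\qquad
d\nu=1_{|y|\le C|\zeta|}\,\frac{\jb y\,da}{w(a)w(b)} .
\]
By (\ref{two}),
\begin{equation}\label{nu}
\int\jb{a-e}^{2-n}d\nu\lesssim|\zeta|^{-1+\varepsilon}
\qquad\text{for all } e\in\R^n,\ \varepsilon>0.
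\end{equation}

\noindent\underline{Case 1}: $n\ge4$. Let $\Delta=\rho(\zeta/2,p)$, so that
$\Delta\lesssim|\zeta|$. By the triangle inequality, $\rho(a,p)+|y|$ and
$\rho(b,p)+|y|$ are at least $\Delta$, and
\[
\rho(a,p)+\rho(b,p)\ge1+\min\{|\zeta|,|\zeta-2p|,|\zeta+2p|\}\gtrsim\Delta .
\]
Thus the two largest of $\rho(a,p)$, $\rho(b,p)$, $\jb y$ are $\gtrsim\Delta$. The
exponents $n-3$, $n-3$, $2$ are each at most $n-2$, and their sum is $2(n-2)$. The
integrand of $J'$ is therefore at most a constant times
\[
\Delta^{2-n}\big(\rho(a,p)^{2-n}+\rho(b,p)^{2-n}+\jb y^{2-n}\big).
\]
By (\ref{nu}), $J'\lesssim|\zeta|^{-1+\varepsilon}\Delta^{2-n}$. Finally
$[\Delta^{2-n}]\lesssim\log N$, and $\varepsilon$ is arbitrary.

\medskip\noindent\underline{Case 2}: $n=3$. Let $E=N+|k^2-|\zeta|^2/4|$. By
(\ref{nu}), the region $|y|^2\ge E/2$ contributes $\lessapprox N^{-1}E^{-1/2}$ to
$J'$. Where $|y|^2\le E/2$, the identity $|a|^2+|b|^2=2|y|^2+|\zeta|^2/2$ gives
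$w(a)+w(b)\ge E$. By (\ref{ball}), that region contributes at most
\[
\frac1E\int_{|y|^2\le E}\frac1{\jb y}\Big(\frac1{w(a)}+\frac1{w(b)}\Big)dy
\lessapprox N^{-1}E^{-1/2}.
\]
Along a line, $k^2=t^2+\mathrm{const}$ for a suitable arclength parameter $t$. Hence
$E\ge N+(|t|-t_0)^2$ for some $t_0\ge0$, and $[E^{-1/2}]\lesssim\log N$. If
$|\zeta|\ge16N$, then $E\approx|\zeta|^2$ and $[E^{-1/2}]\lesssim N/|\zeta|$. In
either case $[J']\lessapprox|\zeta|^{-1}$. \done

\section{Multiplication by the potential}\label{mult}

On the Fourier side, multiplication by $q$ is dominated by an operator
\[
K_fu(a)=\int f(a-b)u(b)\,d\mu(b),\qquad f\ge0 .
\]
Its norm is governed by the function
\begin{equation}\label{Theta}
\Theta(M)=M^{-2\beta}\min\Big\{\frac{M^{n-1}}{N^2},\ \frac{M^{n-3}}{N+M}\Big\},
\qquad M\ge1 .
\end{equation}
On $[1,N^{1/2}]$, $[N^{1/2},N]$ and $[N,\infty)$ this is comparable to
$M^{3-2\kappa}N^{-2}$, $M^{1-2\kappa}N^{-1}$ and $M^{-2\kappa}$ respectively. In
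particular
\[
\Theta(1)\approx N^{-2},\qquad\Theta(N^{1/2})\approx N^{-\kappa-\frac12},\qquad
\Theta(N)\approx N^{-2\kappa}.
\]
These values are the source of the three terms in $\gamma$. For
$0\le\varepsilon<\kappa$ we obtain
\begin{equation}\label{supTheta}
\sup_{M\ge1}\,(N+M)^{2\varepsilon}\Theta(M)\lesssim N^{-2\gamma+2\varepsilon}.
\end{equation}

\begin{prop}\label{weighted}
Let $W(a)=\rho(a,c_1)^{-t_1}\rho(a,c_2)^{-t_2}$, where $t_1,t_2\ge0$ and
$t_1+t_2\le n-2$. Then, uniformly in $c_1,c_2\in\R^n$,
\[
\|K_f\|_{L^2(Wd\mu)\to L^2(Wd\mu)}\lessapprox N^{-\gamma}\|f\|_{(\beta)} .
\]
\end{prop}

\pf We must bound the operator on $L^2(d\mu)$ with kernel
$f(a-b)(W(a)/W(b))^{1/2}$. For dyadic $L\ge1$, let $K^L$ be its part in
$L\le\rho(a,b)<2L$. Tile $\R^n$ by cubes $\mathcal Q$ of side $L$. If
$a\in\mathcal Q$, then $b$ or $-b$ lies in the concentric cube of side $5L$, and these
sets have bounded overlap. Hence $\|K^L\|$ is at most a constant times the supremum of
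the Hilbert--Schmidt norms of the operators $1_{\mathcal Q}K^L$.

On the support of the kernel of $1_{\mathcal Q}K^L$,
\[
\frac{W(a)}{W(b)}\le\max_i\Big(1+\frac{2L}{\rho(a,c_i)}\Big)^{n-2}
\lesssim\sum_e\frac{L^{n-2}}{\jb{a-e}^{n-2}},
\]
where $e$ runs over $\pm c_1$, $\pm c_2$ and the center of $\mathcal Q$. The squared
Hilbert--Schmidt norm is thus $\lesssim\int f(\zeta)^2I(\zeta)\,d\zeta$, where
$b=a-\zeta$ and
\[
I(\zeta)=\sum_e\int_{a\in\mathcal Q,\ L\le\rho(a,b)<2L}
\frac{L^{n-2}}{\jb{a-e}^{n-2}}\,\frac{da}{w(a)w(b)} .
\]
Put $M=\jb\zeta$. Then $I(\zeta)=0$ unless $L\lesssim M$. By (\ref{two}),
$I\lesssim L^{n-3}(N+M)^{-1+\varepsilon}$. By (\ref{ball}) and $w(b)\ge N$,
$I\lesssim L^{n-1}N^{-2+\varepsilon}$. Since $n\ge3$, (\ref{supTheta}) gives
\[
M^{-2\beta}I(\zeta)\lesssim(N+M)^\varepsilon\Theta(M)
\lesssim L^{-\varepsilon}N^{-2\gamma+2\varepsilon}.
\]
So $\|K^L\|\lesssim L^{-\varepsilon/2}N^{-\gamma+\varepsilon}\|f\|_{(\beta)}$, and we
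sum over $L$. \done

Let $X$ and $X^*$ be the spaces with norms $\|w^{1/2}\hat u\|_{L^2}$ and
$\|w^{-1/2}\hat u\|_{L^2}$. Taking $W=1$ and $f=|\hat q|$ gives
\begin{equation}\label{small}
\|qu\|_{X^*}\lesssim N^{-\delta}\|u\|_X\qquad\text{for some }\delta>0
\end{equation}
whenever $q\in H^\beta$. Since $w\ge N$, (\ref{small}) also holds for every
$q\in L^\infty$.

\section{A parametrix from the wave equation}\label{par}

Let $\varphi_0\in C_0^\infty(\R^n)$ equal $1$ near $\supp q$. Let
$\chi\in C_0^\infty(\R)$ equal $1$ on $[-T,T]$, where $T$ is much larger than the
diameter of $\supp\varphi_0$. Define
\begin{equation}\label{mk}
m_k(a)=\int_0^\infty e^{ikt}\chi(t)\frac{\sin t|a|}{|a|}\,dt
=\frac{h(|a|-k)-h(-|a|-k)}{2|a|},
\end{equation}
where $h(\tau)=i\int_0^\infty e^{-it\tau}\chi(t)\,dt$. Integration by parts gives
$|h^{(l)}(\tau)|\lesssim\jb\tau^{-1-l}$. Using the mean value theorem when
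$|a|\le k/2$, we get
\begin{equation}\label{mbound}
|m_k(a)|\lesssim1/w(a).
\end{equation}
In particular $m_k(D)$ is bounded from $X^*$ to $X$, uniformly in $k$.

The resolvent $R(k)$ is given by the same integral without $\chi$. For $t>|x-y|$, the
kernel of $\sin(t|D|)/|D|$ is a multiple of $(t^2-|x-y|^2)^{\frac{1-n}{2}}$, the
multiple being zero for odd $n$. Integrating by parts in $t$, we find that
\begin{equation}\label{rem}
\varphi_0\big(R(k)-m_k(D)\big)\varphi_0\ \text{ has kernel } O(k^{-\infty})
\text{ in } C_0^\infty(\R^{2n}).
\end{equation}

\section{Born series}\label{born}

\subsection{Computing the series}

For $j\ge2$ define
\begin{equation}\label{Aj}
A_j(v_1,\dots,v_j)(p)=\frac{1}{(2\pi)^{n(j-1)}}\int\prod_{l=1}^j\hat v_l(\xi_l)
\prod_{l=1}^{j-1}m_{|p|}(p-\xi_1-\dots-\xi_l)\,d\xi_1\cdots d\xi_{j-1},
\end{equation}
where $\xi_1+\dots+\xi_j=2p$. Define $Q_j=Q_j(q)$ by
$\hat Q_j(2p)=\psi(|p|)A_j(q,\dots,q)(p)$.

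\begin{lem}\label{series}
Let $q$ be compactly supported and satisfy (\ref{small}). Then $A(p)$ is well defined
for large $|p|$. For each $s$ there is a $J$, the same for all multiples of $q$, such
that
\[
q_B-q-\sum_{j=2}^J(-1)^{j-1}Q_j\in H^s(\R^n).
\]
\end{lem}

\pf The distribution $g=qu_p$ must solve
$(I+q\varphi_0R(k)\varphi_0)g=qe^{-ip\cdot x}$. By (\ref{small}), (\ref{mbound}) and
(\ref{rem}), the operator $q\varphi_0R(k)\varphi_0$ has norm $O(N^{-\delta})$ on
$X^*$. For large $N$ there is thus a unique solution in $X^*$, given by a Neumann
series. Since $\|\varphi_0e^{\pm ip\cdot x}\|_X\lesssim N$, the terms of degree
greater than $J$ in $q$ contribute $O(N^{2-J\delta})$ to $A(p)$. In the other terms,
replacing $R(k)$ by $m_k(D)$ costs $O(N^{-\infty})$. The linear term is $\hat q(2p)$.
\done

\subsection{Sobolev estimates}

Let $T_j(p)$ be the integral in (\ref{Aj}), with each $\hat v_l$ replaced by a
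function $f_l\ge0$ and $m_{|p|}$ replaced by $1/w$. By (\ref{mbound}),
$|A_j|\lesssim T_j$ when $f_l=|\hat v_l|$. Note that $T_j$ is unchanged when the order
of the $f_l$ is reversed.

\begin{prop}\label{multi}
For every $j\ge2$,
\[
\|T_j\|_{L^2(\Omega_N)}\lessapprox N^{-\beta-\gamma}\prod_{l=1}^j\|f_l\|_{(\beta)} .
\]
\end{prop}

\pf Assume $\|f_l\|_{(\beta)}\le1$, and write $\|T_j\|$ for the norm in
$L^2(\Omega_N)$.

We begin with two crude bounds. By (\ref{ball}), the integral of $w^{-2}$ over a ball
of radius $M\ge1$ is $\lessapprox M^{n-1}N^{-2}$. If $f_1$ is supported in
$|\xi|\lesssim M$, Cauchy--Schwarz therefore gives
$T_2(p)^2\lessapprox M^{n-1}N^{-2}(f_1^2*f_2^2)(2p)$. The same argument applies to
$T_3$ if in addition $f_3$ is supported in $|\xi|\lesssim M'$. Thus
\begin{equation}\label{crude}
\|T_2\|^2\lessapprox\frac{M^{n-1}}{N^2}\prod_{l=1}^2\|f_l\|_{L^2}^2,\qquad
\|T_3\|^2\lessapprox\frac{(MM')^{n-1}}{N^4}\prod_{l=1}^3\|f_l\|_{L^2}^2 .
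\end{equation}

In general, let $\mathcal K=K_{f_2}\cdots K_{f_{j-1}}$, which is the identity if
$j=2$, and let $\mathcal K(a,b)$ be its kernel with respect to $\mu$. Then
\begin{equation}\label{TK}
T_j(p)=\iint f_1(\xi)\,\mathcal K(a,b)\,f_j(\eta)\,d\mu(a)\,d\mu(b),
\qquad\xi=p-a,\quad\eta=p+b .
\end{equation}
Note that $w(a)=w(p-\xi)$, $w(b)=w(p-\eta)$ and $\eta-\xi=a+b$. We split each of
$f_2,\dots,f_{j-1}$ at $|\zeta|=cN$, where $c=1/(100j)$. This leaves two cases.

\medskip\noindent\underline{Case 1}: Some $f_i$ with $1<i<j$ is supported in
$|\zeta|\ge cN$.

With $W_p$ as in (\ref{Wp}), put
\[
H(p)=\iint\mathcal K(a,b)^2\,W_p(a,b)\,d\mu(a)\,d\mu(b).
\]
For fixed $b$, the function $W_p(\cdot,b)$ is a constant times a weight allowed in
Proposition \ref{weighted}, with centers $p$ and $b$. Applying that proposition in the
variable $a$ removes the factors $K_{f_2},\dots,K_{f_{i-1}}$ from $\mathcal K$. Next
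we fix $a$ and apply it in the variable $b$ to the transposes of
$K_{f_{i+1}},\dots,K_{f_{j-1}}$, which are operators of the same type. What remains is
the kernel $f_i(a-b)$. Hence
\[
H(p)\lessapprox N^{-2\gamma(j-3)}\int f_i(\zeta)^2J_\zeta(p)\,d\zeta .
\]
Lemma \ref{large} and $\beta>-\frac12$ now give
$[H]\lessapprox N^{-2\gamma(j-3)}N^{-1-2\beta}$.

Since $W_p^{-1}\lesssim\jb\xi^{n-3}\jb\eta^{n-3}\jb{\xi-\eta}$, Cauchy--Schwarz in
(\ref{TK}) yields
\[
T_j(p)^2\lesssim H(p)\iint f_1(\xi)^2f_j(\eta)^2\,
\frac{\jb\xi^{n-3}\jb\eta^{n-3}\jb{\xi-\eta}}{w(p-\xi)w(p-\eta)}\,d\xi\,d\eta .
\]
We integrate in $p$ using Lemma \ref{planes}. As $n-4=2(\beta-\kappa)$, the result is
\begin{equation}\label{case1}
\|T_j\|\lessapprox N^{-\beta-\gamma(j-3)}\,\|f_1\|_{(\beta-\kappa)}\|f_j\|_{(\beta-\kappa)} .
\end{equation}
This suffices when $j\ge4$.

Let $j=3$. If $f_1$ or $f_3$ is supported in $|\xi|\ge N$, then (\ref{case1}) gives
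the bound $N^{-\beta-\kappa}$. So, at a logarithmic cost, we may assume that $f_1$ and
$f_3$ are supported where $\jb\xi\approx M$ and $\jb\eta\approx M'$, with
$1\le M,M'\lesssim N$. If $MM'\ge N$, then (\ref{case1}) again gives
$N^{-\beta-\kappa}$. If $MM'\le N$ we use (\ref{crude}). Only the values of $f_2$ on
$|\zeta|\approx N$ matter, so
\[
\|T_3\|^2\lessapprox N^{-2\beta-4}(MM')^{3-2\kappa}
\le N^{-2\beta}\max\{N^{-4},N^{-1-2\kappa}\}\le N^{-2\beta-2\gamma}.
\]

\noindent\underline{Case 2}: All $f_i$ with $1<i<j$ are supported in $|\zeta|\le cN$.
This includes $j=2$.

Now $|a-b|\le N/100$ in (\ref{TK}), so $|\xi+\eta-2p|\le N/100$. Suppose first that
$f_1$ or $f_j$ is supported outside the ball of radius $30N$. Then we may assume that
both are supported outside the ball of radius $20N$. There $w(a)\approx|\xi|^2$ and
$w(b)\approx|\eta|^2$, so $f_1(p-\cdot)$ and $f_j(p+\cdot)$ have norm
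$O(N^{-\beta-1})$ in $L^2(d\mu)$. Since $\mathcal K$ is bounded on this space,
\[
\|T_j\|\lesssim N^{\frac n2-2\beta-2}=N^{-\beta-\kappa}.
\]

We may thus assume $|\xi|,|\eta|\le30N$. They cannot both be less than $N/2$. By
symmetry and a dyadic decomposition, we may assume that $f_j$ is supported where
$|\eta|\approx N$, and $f_1$ where $\jb\xi\approx M\lesssim N$. Then
\[
\rho(a,p)\lesssim M,\qquad\rho(b,p)\approx\jb{\eta-2p}.
\]
Cover the range of $a$ by $O(1)$ cubes $\mathcal Q$ of diameter $N/100$, and let
$\mathcal Q^*$ be the $N/100$-neighborhood of $\mathcal Q$. Cauchy--Schwarz and
Proposition \ref{weighted}, with the weight $\rho(\cdot,p)^{2-n}$, give
\[
T_j(p)^2\lessapprox N^{-2\gamma(j-2)}M^{n-2}\sum_{\mathcal Q}\iint f_1(\xi)^2f_j(\eta)^2\,
\frac{1_{\mathcal Q}(p-\xi)\,1_{\mathcal Q^*}(\eta-p)}
{\jb{\eta-2p}^{n-2}\,w(p-\xi)\,w(p-\eta)}\,d\xi\,d\eta .
\]
The integral of the last fraction over $p\in\Omega_N$ is $\lessapprox(MN)^{-1}$.
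Indeed, if $\mathcal Q$ meets the ball $|a|\le N/4$, then both factors $w$ are
$\approx N^2$ and the integral is $O(N^{-2})$. Otherwise the fraction vanishes unless
$|\xi-\eta|=|a+b|\gtrsim N$, and Lemma \ref{planes} applies with
$H(p)=\jb{\eta-2p}^{2-n}$, for which $[H]\lesssim\log N$. We conclude that
\[
\|T_j\|^2\lessapprox N^{-2\gamma(j-2)}N^{-2\beta}\,\frac{M^{n-3-2\beta}}{N}.
\]
The last factor equals $M^{1-2\kappa}/N\lesssim1$, so this suffices when $j\ge3$. When
$j=2$ we combine it with (\ref{crude}) to get
$\|T_2\|^2\lessapprox N^{-2\beta}\Theta(M)$, and apply (\ref{supTheta}). \done

\subsection{Location of the singularities of the Born terms}

\begin{prop}\label{micro}
Let $q\in H^\beta$ be compactly supported and in $H^r$ at $z=(x_0,\xi_0)$. Then each
$Q_j$ is in $H^s$ at $z$ for all $s<\min\{r+\gamma,\beta+\kappa\}$.
\end{prop}

\pf Take a standard dyadic partition of unity $\sum\psi_N(p)=1$ for large $|p|$, with
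$\psi_N$ supported in $\Omega_N$. Finitely many $N$ may be ignored. Fix a small
$\delta>0$. For each $N$ write $q=q^\flat+q^\sharp$, where $\hat q^\flat$ is the
restriction of $\hat q$ to $|\xi|\le N^{1-\delta}$, and expand $\psi_NA_j(q,\dots,q)$.
The term with no factor $q^\sharp$ vanishes, because $\sum\xi_l=2p$.

Consider the terms with at least two factors $q^\sharp$. Put
$\kappa'=\min\{\kappa,\frac12\}$ and $\beta'=\beta-(\kappa-\kappa')$. Proposition
\ref{multi} at the exponent $\beta'$ gains $\kappa'$ derivatives, and
$\|q^\sharp\|_{H^{\beta'}}\lesssim N^{-(1-\delta)(\kappa-\kappa')}$. These terms thus
have $L^2$ norm
\[
\lessapprox N^{-\beta'-\kappa'-2(1-\delta)(\kappa-\kappa')}
\le N^{-\beta-\kappa+2\delta\kappa}.
\]
For small $\delta$, their sum over $N$ contributes an element of $H^s(\R^n)$.

In the terms with exactly one factor $q^\sharp$, we may replace that factor by $q$.
They then contribute $Pq=\sum_NP_Nq$, where
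\[
\widehat{P_Nv}(2p)=\psi_N(p)\sum_{i=1}^jA_j(q^\flat,\dots,v,\dots,q^\flat)(p),
\]
with $v$ in the $i$th place. The linear operator $P$ has three properties.

First, $P_N$ moves frequencies by at most $jN^{1-\delta}$. So if $\hat v$ vanishes on
a cone about $\xi_0$, then $\widehat{Pv}$ vanishes at large frequencies on a smaller
cone.

Second, only frequencies of $v$ of size $\approx N$ enter $P_Nv$. Proposition
\ref{multi} therefore gives $\|P_Nv\|_{L^2}\lessapprox N^{-r-\gamma}\|v\|_{H^r}$, and
$P$ maps $H^r$ to $H^s$.

Third, if $v$ is compactly supported and vanishes near $x_0$, then $Pv$ is smooth near
$x_0$. To see this, recall that $m_k$ is even. Each multiplier in (\ref{Aj}) can
therefore be written as $m_{|p|}(p-\zeta)$, where $\zeta$ is a sum of frequencies of
the factors $q^\flat$ alone. Since $|\zeta|\lesssim N^{1-\delta}$,
\[
\big|\partial_p^\nu(|p-\zeta|-|p|)\big|\lesssim N^{1-\delta-|\nu|}\le N^{-\delta|\nu|}
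\qquad\text{for }|\nu|\ge1 .
\]
By (\ref{mk}), $\partial_p^\nu[m_{|p|}(p-\zeta)]=O(N^{-\delta|\nu|})$. Writing out
$\hat v$, we see that $P_N$ has kernel $\int e^{2ip\cdot(x-y)}b_N(y,p)\,dp$, where
$b_N$ is supported in $p\in\Omega_N$ and
\[
|\partial_y^{\nu'}\partial_p^\nu b_N|\lesssim N^{C+|\nu'|-\delta|\nu|},
\]
with $C$ independent of $\nu$ and $\nu'$. Integration by parts in $p$ shows that this
kernel and its derivatives are $O(N^{-\infty})$ away from the diagonal. This proves
the third property.

Finally, let $\varphi\in C_0^\infty$ equal $1$ near $x_0$ and have small support, and
let $\Gamma$ be the indicator function of a small cone about $\xi_0$. Write
\[
q=(1-\Gamma(D))\varphi q+\Gamma(D)\varphi q+(1-\varphi)q .
\]
The three properties apply to the three terms in turn, so $Pq$ is in $H^s$ at $z$.
\done

\section{Solution to the inverse problem}\label{sol}

\subsection{Comparison of $q$ and $q_B$}

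\noindent\underline{Proof of Theorem \ref{main}(a) and (b) for $n\ge3$}: Summing
Proposition \ref{multi} over dyadic $N$ shows that $Q_j\in H^s$ for $s<\beta+\gamma$.
With Lemma \ref{series}, this gives (a). The first assertion of (b) follows in the
same way from Proposition \ref{micro}.

Let $s<\beta+\kappa$. If $q$ is in $H^s$ at $z$, the first assertion shows that $q_B$
is too. Conversely, suppose that $q_B$ is in $H^s$ at $z$. If $q$ is in $H^r$ at $z$,
then $q=q_B-(q_B-q)$ is in $H^{\min\{s,r+\gamma/2\}}$ there. Starting from $r=\beta$,
we reach $s$ in finitely many steps. \done

\subsection{Determination of $S_1$, $S_2$ and the symbols}

\noindent\underline{Proof of Theorem \ref{conormal}}: By (\ref{embed}) and the
hypotheses, we can choose $\beta$ slightly less than $\min\{s_1,s_2\}$ so that
$q\in H^\beta$, $\kappa>0$ and $s_i<\beta+\kappa$. Let $i'$ be the other index.
Outside $N^*S_{i'}$, the potential is in $H^r$ for every $r<s_i$. By Theorem
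\ref{main}(b), $q_B-q$ is in $H^{s_i+\varepsilon}$ there. This proves the first
assertion.

Let $\tilde q\in I^{M_1,M_2}(\tilde S_1,\tilde S_2)$ have the same backscattering as
$q$ modulo $C^\infty$. Then $q_B-\tilde q_B$ is smooth. Hence $q-\tilde q$ is in
$H^{s_i+\varepsilon}$ on the complement $U$ of $N^*S_{i'}\cup N^*\tilde S_{i'}$. By
(\ref{wfsym}),
\[
\supp\sigma_i(q)\cap U=\supp\sigma_i(\tilde q)\cap U .
\]
Conormal bundles of submanifolds of different dimensions cannot share an open set,
since their projections to $\R^n$ have different ranks. So $U$ meets $N^*S_i$ and
$N^*\tilde S_i$ in dense sets, and the two supports, taken as closed subsets of
$T^*\R^n\backslash0$, are equal.

Let $z\in U$ be a point where one of the two symbols is nonzero. A neighborhood of $z$
in one conormal bundle then lies in the other, so the two bundles coincide near $z$.
There $q-\tilde q$ is conormal with principal symbol $\sigma_i(q)-\sigma_i(\tilde q)$.
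Since $q-\tilde q$ is in $H^{s_i}$ at $z$, this symbol vanishes near $z$. By
continuity the two symbols agree. Under the nonvanishing assumption, $S_i$ and
$\tilde S_i$ both equal the projection of the common support. \done

\subsection{Optimality}

It is enough to make the quadratic term singular.

\begin{lem}\label{vander}
Let $q$ be as in Lemma \ref{series}, and let $V$ be a vector space of distributions
containing $H^s(\R^n)$ for some $s$. If $Q_2(q)\notin V$, then $(tq)_B-tq\notin V$ for
all but finitely many $t\in\R$.
\end{lem}

\pf Modulo $V$, Lemma \ref{series} shows that $(tq)_B-tq$ is a polynomial in $t$. Its
quadratic coefficient is nonzero. \done

By (\ref{rem}), using $R(k)$ in place of $m_k(D)$ changes $Q_2$ by an element of
$\bigcap_sH^s$. We make this change in the present subsection. If $\hat q$ is real,
then for some $c>0$,
\begin{equation}\label{imag}
\im\hat Q_2(2p)=\frac{c\,\psi(|p|)}{|p|}\int_{|a|=|p|}\hat q(p-a)\,\hat q(p+a)\,dS(a).
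\end{equation}
We take $\psi\ge0$. Fix a real even $\varphi\in C_0^\infty$ with $\hat\varphi\ge0$
everywhere and $\hat\varphi\ge1$ on $|\xi|\le4$. In both examples below, $\hat q$ is
even and nonnegative. Hence $q$ is real and $\im\hat Q_2\ge0$. Lower bounds for
$\im\hat Q_2$ then survive localization, because
\begin{equation}\label{loc}
\im\widehat{\varphi Q_2}=(2\pi)^{-n}\,\hat\varphi*\im\hat Q_2 ,
\end{equation}
and the same holds for any dilate of $\varphi$.

\medskip\noindent\underline{Proof of Theorem \ref{main}(c)}: We construct potentials
for which $Q_2$ has the required singularity. We then apply Lemma \ref{vander} along a
sequence of exponents $s$ decreasing to the threshold, and replace $q$ by $tq$ with
$t$ outside the resulting countable set.

\medskip\noindent\underline{Example 1}: Let $\Gamma$ be the union of the cones of
angular radius $\frac1{10}$ about the coordinate vectors $\pm e_1$ and $\pm e_2$. Put
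\[
\hat q=\hat\varphi*g,\qquad
g(\xi)=1_{\Gamma\cap\{|\xi|\ge2\}}\,\frac{|\xi|^{-\beta-\frac n2}}{\log|\xi|}.
\]
Then $q\in H^\beta$ is compactly supported, and $z=(0,e_1+e_2)\notin WF(q)$.

If $p=\lambda(e_1+e_2)$ and $a=\lambda(e_2-e_1)$, then $p-a=2\lambda e_1$ and
$p+a=2\lambda e_2$. So for large $p$ in a small cone about $e_1+e_2$, both factors in
(\ref{imag}) are $\gtrsim|p|^{-\beta-n/2}/\log|p|$ on a fixed proportion of the
sphere. In that cone,
\[
\im\hat Q_2(2p)\gtrsim|p|^{-2\beta-2}(\log|p|)^{-2}.
\]
By (\ref{loc}), applied to dilates of $\varphi$ with small support, $Q_2$ is not in
$H^s$ at $z$ for any $s>2\beta+2-\frac n2=\beta+\kappa$. This proves the second
statement of (c). It also proves the first when $\kappa\le\frac12$.

\medskip\noindent\underline{Example 2}: Let $\kappa>\frac12$, so that $\beta\ge0$. We
use wave packets of Knapp type. For $N=2^l$, put $M=N^{1/2}$ if $\kappa<\frac32$ and
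$M=1$ otherwise. Write $\xi=(\xi',\xi_n)$ and define
\[
\hat q_N(\xi)=M^{-\frac{n-1}{2}}\Big(M^{-\beta}\hat\varphi(\xi'/M,\xi_n)
+N^{-\beta}\sum_\pm\hat\varphi(\xi'/M,\xi_n\pm2N)\Big),\qquad
q=\sum_{l\ge1}l^{-2}q_{2^l}.
\]
The $q_N$ are bounded in $H^\beta$ and supported in a fixed ball. Hence $q\in H^\beta$
has compact support.

Let $2p$ lie in the box $|2p'|\le M$, $|2p_n-2N|\le1$. Consider the cap of the sphere
$|a|=|p|$ on which $\xi=p-a$ satisfies $|\xi|\le M$. Its area is $\approx M^{n-1}$. On
the cap $2p\cdot\xi=|\xi|^2$, so $|\xi_n|\le2M^2/(2N-1)\le2$. Consequently
$\eta=p+a=2p-\xi$ satisfies $|\eta'|\le2M$ and $|\eta_n-2N|\le3$. For large $l$,
(\ref{imag}) gives
\[
\im\hat Q_2(2p)\gtrsim l^{-4}N^{-1-\beta}M^{-\beta}.
\]
By (\ref{loc}), the same bound holds for $\im\widehat{\varphi Q_2}$ on the box. The
$L^2$ norm of $\widehat{\varphi Q_2}$ over the box is therefore at least a constant
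times
\[
l^{-4}N^{-1-\beta}M^{\frac32-\kappa}=l^{-4}N^{-\beta-\gamma}.
\]
So $Q_2\notin H^s_{loc}$ for $s>\beta+\gamma$. \done

\noindent\underline{Proof of Theorem \ref{main} for $n=2$}: We use the following
result of Mero\~no (\cite{Mer1}; see also \cite[Section 2]{Mer2}). If
$q\in H^\beta(\R^2)$ is compactly supported and $\beta\ge0$, then the sum of the high
frequency Born terms of order at least three lies in $H^s$ for all
$s<\beta+\min\{2\beta+1,2\}$. This exponent exceeds $\beta+\gamma$, so only $Q_2$
matters. Section \ref{par}, the proof of Proposition \ref{multi} for $j=2$, and Example
2 use neither Lemma \ref{large} nor Proposition \ref{weighted}. They apply unchanged
when $n=2$. \done

\section{Appendix: Double reflections from conormal potentials}

We prove Proposition \ref{ghost}. By Lemma \ref{vander}, it is enough in each case to
prove the assertion for $Q_2(q)$.

\medskip\noindent\underline{Proof of (a)}: We have $\hat q(\xi)=F(|\xi|)$, where $F$
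is a multiple of $r^{-n/2}J_{n/2}(r)$ and $J_{n/2}$ is the Bessel function. For
$r\ge1$, $F(r)=\sum_\pm e^{\pm ir}b_\pm(r)$, where $b_+=\bar b_-$ is an elliptic
classical symbol of order $-\frac{n+1}{2}$. For large $\lambda=2|p|$, formula
(\ref{imag}) becomes
\[
\im\hat Q_2=c\lambda^{n-2}\int_0^{\pi/2}F(\lambda\sin\phi)F(\lambda\cos\phi)
(\sin2\phi)^{n-2}\,d\phi .
\]
The only critical point of the phases $\pm\sin\phi\pm\cos\phi$ is $\phi=\pi/4$. It
occurs for equal signs and is nondegenerate. The region $\phi\lesssim\lambda^{-1}$
contributes $O(\lambda^{-(n+3)/2})$. By integration by parts, a smooth dyadic piece
$\phi\approx2^l/\lambda\ll1$ contributes $O(2^{-l}\lambda^{-(n+3)/2})$. The same holds
near $\pi/2$. Stationary phase now gives
\[
\im\hat Q_2=c'\lambda^{-7/2}\cos(\sqrt2\lambda+c'')+O(\lambda^{-9/2}),\qquad c'\ne0 .
\]
Since $\hat Q_2$ is radial, this is the Fourier transform of $\im Q_2$. The error term
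corresponds to an element of $H^{(7-n)/2}$ and the main term does not. By
nonstationary phase, the inverse Fourier transform of the main term is rapidly
decreasing, with all derivatives, in $|x|\ge2$. Hence
$Q_2\notin H^{(7-n)/2}_{loc}$, and this space contains $L^2_{loc}$. \done

\noindent\underline{Proof of (b)}: We use two perpendicular mirrors. Let
$\sigma\in\mathcal E'(\R)$ be real and supported near $0$, with $\hat\sigma$ a
classical symbol whose leading term is $|\tau|^{M_1}$. Let $\phi\in C_0^\infty((1,2))$
be nonnegative and nonzero, and let $\phi_0\in C_0^\infty(\R)$ be real with
$\phi_0(0)\ne0$. Put $q=q_1+q_2$, where
\[
q_1=\sigma(x_1)\phi(x_2)\phi_0(x_3),\qquad q_2=\phi(x_1)\sigma(x_2)\phi_0(x_3).
\]
Let $S_2$ be the $x_3$-axis. Let $S_1$ be the union of $\{x_1=0\}$ and a compact
smooth surface in $\{x_1>0\}$ that contains a neighborhood, in the plane $\{x_2=0\}$,
of the singular support of $q_2$. Then $q\in I^{M_1}(S_1)$ vanishes near $S_2$. It
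lies in $H^\beta$ for some $\beta>-\frac12$.

Let $p$ lie in a small cone about $e_1+e_2$. In $A_2(q_1,q_1)(p)$, one of the two
frequencies has second coordinate of size $\gtrsim k$, so this term is
$O(k^{-\infty})$. The same is true of $A_2(q_2,q_2)$. The two mixed terms are equal.
In $A_2(q_1,q_2)$, write the frequency of $q_1$ as $\xi=(2p_1-y_1,y_2,y_3)$. The
integrand is
\[
\hat\sigma(2p_1-y_1)\,\hat\sigma(2p_2-y_2)\,\hat\phi(y_1)\,\hat\phi(y_2)\,
\hat\phi_0(y_3)\,\hat\phi_0(2p_3-y_3)\,m_k(p-\xi),
\]
which decreases rapidly in $(y,p_3)$. Write $(p_1,p_2)=k'(\nu_1,\nu_2)$ with $k'>0$
and $|\nu|=1$. Since $|p-\xi|^2-k^2=-2(p_1y_1+p_2y_2)+O(\jb{y,p_3}^2)$, formula
(\ref{mk}) gives
\[
m_k(p-\xi)=\frac{h(-\nu_1y_1-\nu_2y_2)}{2k'}+O\big(k^{-2}\jb{y,p_3}^C\big).
\]
Inserting the definition of $h$ and integrating in $y$, we obtain
\[
\hat Q_2(2p)=\frac{i\,|4p_1p_2|^{M_1}}{k'}\,\widehat{\phi_0^2}(2p_3)
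\int_0^\infty\phi(t\nu_1)\phi(t\nu_2)\,dt+O\big(k^{2M_1-2}\jb{p_3}^{-2}\big).
\]
In the cone, the main term is the Fourier transform of a distribution conormal to
$S_2$, with a symbol of order $2M_1-1$ that is elliptic at
$z=(0,e_1+e_2)\in\Lambda_2$. This distribution is not in $H^{-2M_1}$ at $z$, whereas
the error term is. Hence $z\in WF^{-2M_1}(Q_2)$. \done

\end{document}
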